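\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\IA}{\mathbf A}
\newcommand{\IF}{\mathbf F}
\newcommand{\IQ}{\mathbf Q}
\newcommand{\IZ}{\mathbf Z}
\newcommand{\ka}{\mathfrak a}
\newcommand{\kb}{\mathfrak b}
\newcommand{\kc}{\mathfrak c}
\newcommand{\kd}{\mathfrak d}
\newcommand{\ke}{\mathfrak e}
\newcommand{\km}{\mathfrak m}
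\newcommand{\kn}{\mathfrak n}
\newcommand{\kp}{\mathfrak p}
\newcommand{\kq}{\mathfrak q}
\newcommand{\kr}{\mathfrak r}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\ }
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\title[Fibre products of locally factorial schemes]{On fibre products and completed products of locally factorial or $\IQ$-factorial schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a locally Noetherian fibre product of two flat schemes over an excellent base is locally factorial, provided that the factors are locally factorial after every \'etale base change, and that the fibres are geometrically normal for one factor and geometrically reduced for the other. No finite type hypothesis is needed. We prove the same for completed tensor products of complete local rings with algebraically closed residue field, in equal or mixed characteristic. Both results hold for $\IQ$-factoriality when the residue fields of the base are not algebraic over a finite field.
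\end{abstract}

\maketitle

\section*{Introduction}

Unique factorization is easily destroyed by a change of base. It can be lost in an extension of the ground field, and there are complete factorial local rings $A$ for which $A[[t]]$ is not factorial (see \cite{paran} for the history and for recent results). One basic operation does preserve it. Boissi\`ere, Gabber and Serman \cite[5.1, 6.5]{bgs} proved that, over an algebraically closed field $k$, products of locally factorial varieties are locally factorial, and that the same is true of $\IQ$-factoriality unless $k=\overline{\IF}_p$. Their proof uses projective compactifications and Albanese varieties, and so needs a ground field and schemes of finite type.

We remove both restrictions.

\begin{theoA}
Let $S$ be an excellent scheme, and let $X$ and $Y$ be flat $S$-schemes such that $X$, $Y$ and $X\times_SY$ are locally Noetherian. Assume that the fibres of $X\to S$ are geometrically normal and that those of $Y\to S$ are geometrically reduced. If $X_{S'}$ and $Y_{S'}$ are locally factorial for every \'etale $S'\to S$, then $X\times_SY$ is locally factorial.
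\end{theoA}

Over an algebraically closed field, the conditions on the fibres and on \'etale base change hold for all locally factorial schemes. In that case we can even allow the product to be non-Noetherian: its local rings always have greatest common divisors (Corollary~\ref{cor:gcd}). The method also applies to formal products.

\begin{theoB}
Let $R\to A$ and $R\to B$ be flat local homomorphisms of complete Noetherian local rings with the same algebraically closed residue field $k$. Assume that $A\otimes_Rk$ is normal and that $B\otimes_Rk$ is reduced. If $A$ and $B$ are factorial, so is $A\cotimes_RB$.
\end{theoB}

The case $R=k$ says that $A\cotimes_kB$ is factorial whenever $A$ and $B$ are. The case $R=k[[t]]$ says that $(A\cotimes_kB)/(f-g)$ is then factorial too, for nonzero nonunits $f\in A$ and $g\in B$ with $A/fA$ normal and $g$ squarefree.

\begin{theoC}
Theorem A holds with ``$\IQ$-factorial'' in place of ``factorial'' if no residue field of $S$ is algebraic over a finite field. So does Theorem B if $k$ is not algebraic over a finite field.
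\end{theoC}

One cannot omit the condition on either family of fibres, the condition on \'etale base change, the Noetherian hypothesis on the factors, or the restriction in Theorem C (Remarks~\ref{rem:sharp}, \ref{rem:cox} and \ref{rem:Fp}).

The closest earlier results that we know, apart from \cite{bgs}, put a strong condition on one of the factors. Boutot's work \cite[III.2.14]{boutot} covers the product of a smooth variety and a variety whose strict local rings are factorial. A theorem of Lipman and Boutot \cite[Theorem 1]{lipman} implies that $A[[t]]$ is factorial if $A$ is complete and factorial with algebraically closed residue field; this gives Theorem B for $B=R[[t]]$. Osserman and Trager \cite[Proposition 4.1]{ot} treat tensor products over a ring when one factor is flat and finitely generated, and its base changes to all fields are factorial with only constant units. Storch \cite{storch} studied the class groups of complex analytic algebras by transcendental methods, and we claim no novelty for absolute products of complex analytic germs.

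The main point of the proof is that a Weil divisor on $X\times_SY$ is Cartier at a point as soon as it is Cartier at the generic points of the two fibres through that point (Theorem~\ref{theo:cross}). This requires no factoriality and no condition on the residue fields. Over an arbitrary field it yields a necessary and sufficient condition for a product to be locally factorial or $\IQ$-factorial (Corollary~\ref{cor:field}). After the preliminaries of Section~\ref{sec:prelim}, we extend the Ramanujam--Samuel theorem to singular fibres in Section~\ref{sec:RS} and deduce this criterion in Section~\ref{sec:cross}. The criterion reduces the problem to a smooth base change, which we study by restricting divisors to sections. Theorems A and B are proved in Section~\ref{sec:fact}, and Theorem C in Section~\ref{sec:Q}.

\section{Divisor classes and big open sets}\label{sec:prelim}

\subsection{}\label{sub:flat}
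We write $\km_A$ for the maximal ideal of a local ring $A$. A \emph{flat local extension} $A\to C$ is a flat local homomorphism of Noetherian local rings. For such an extension, a sequence in $\km_C$ which is regular on $C/\km_AC$ is regular on $C/\ka C$ for every proper ideal $\ka\subset A$, and the quotient of $C$ by this sequence is flat over $A$ \cite[22.5 and its corollary]{mats}.

The extension is \emph{formally smooth} if $C/\km_AC$ is geometrically regular over $A/\km_A$. If in addition $A$ is excellent, for instance complete, then $A\to C$ is regular by Andr\'e's theorem \cite{andre}. Hence $C$ is a filtered colimit of smooth $A$-algebras by Popescu's theorem \cite{popescu}. We shall often use that a line bundle on a filtered limit of Noetherian schemes with affine transition maps comes from a finite stage.

\subsection{}\label{sub:big}
Let $A$ be a Noetherian ring. An open set $U\subset\Spec A$ is \emph{big} if $A_\kp$ has depth at least $2$ for every $\kp\notin U$. Then $\Gamma(U,\cO)=A$, and $\Pic(W)\to\Pic(U)$ is injective for every open $W\supset U$. We write $U_C$ for the inverse image of $U$ in the spectrum of an $A$-algebra $C$. It is big if $C$ is Noetherian and flat over $A$.

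If $A\to C$ is a flat local extension, then $\Pic(U)\to\Pic(U_C)$ is injective. Indeed, if $L$ becomes trivial on $U_C$, then $\Gamma(U,L)\otimes_AC\cong C$. Hence $\Gamma(U,L)\cong A$, and $L$ is the restriction to $U$ of the sheaf associated with this module.

Suppose now that $A$ is a normal domain. A finite reflexive module of rank one is called \emph{divisorial}. The classes of such modules form the group $\Cl(A)$, and $M^{[m]}$ denotes the double dual of $M^{\otimes m}$. A normal local ring $A$ is factorial if and only if $\Cl(A)=0$, and it is \emph{$\IQ$-factorial} if $\Cl(A)$ is torsion. The group $\Cl(A)$ is the union of its subgroups $\Pic(U)$, with $U$ big. In particular $\Cl(A)\to\Cl(C)$ is injective for every flat local extension of normal rings.

The next two lemmas are variants of Grothendieck's Lefschetz arguments \cite[Expos\'e XI]{sga2}.

\begin{lemma}\label{lem:formal}
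Let $C$ be a complete Noetherian local ring, $\ka$ a proper ideal and $W\subset\Spec C$ a big open set. Assume that $W_n=W\cap\Spec C/\ka^n$ is big in $\Spec C/\ka^n$ for all $n\geq1$. Then a line bundle $L$ on $W$ which is trivial on every $W_n$ is trivial.
\end{lemma}

\begin{proof}
The units of $\Gamma(W_n,\cO)=C/\ka^n$ lift to $C/\ka^{n+1}$, so the trivializations can be chosen compatibly. In the limit they give $C$-linear maps
\[
\alpha\colon\Gamma(W,L)\to C,\qquad \beta\colon\Gamma(W,L^{-1})\to C
\]
with $\alpha(s)\beta(s')=ss'$ in $\Gamma(W,\cO)=C$. Passing to the associated sheaves on $W$, we get maps $L\to\cO_W$ and $L^{-1}\to\cO_W$ whose tensor product is the canonical isomorphism. Both are therefore isomorphisms.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $R\to C$ be a flat local extension with closed fibre $\bar C$. Let $\kc\subset\km_C$ be an ideal containing a $\bar C$-regular sequence of length $3$. Then $W=\Spec C\setminus V(\kc)$ is big, and $\Pic(W)\to\Pic(W\cap\Spec\bar C)$ is injective.
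\end{lemma}

\begin{proof}
By \ref{sub:flat}, $W$ and its traces $W_n$ on $\Spec C/\km_R^nC$ are big. By \ref{sub:big} we may assume that $C$ is complete. The kernel of $\cO_{W_{n+1}}^\times\to\cO_{W_n}^\times$ is a finite direct sum of copies of $\cO_{W_1}$, and $H^1(W_1,\cO)=H^2_\kc(\bar C)=0$. So the maps $\Pic(W_{n+1})\to\Pic(W_n)$ are injective, and Lemma~\ref{lem:formal} applies.
\end{proof}

\section{The Ramanujam--Samuel theorem for singular fibres}\label{sec:RS}

\subsection{}
Let $A\to C$ be a flat local extension, $U\subset\Spec A$ a big open set, and $f\in C$. In this section we study the big open set
\[
W(U,f)=U_C\cup D(f)\subset\Spec C .
\]
To prove that its Picard group vanishes, we may replace $C$ by any flat local extension, by \ref{sub:big}. The first two statements are forms of the Ramanujam--Samuel theorem (\cite[IV, 21.14.1]{ega}, \cite[III.1.6]{boutot}). We include proofs because we need them without normality and with arbitrary residue field extensions.

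\begin{lemma}\label{lem:weier}
If $A$ is complete, $C=A[[t]]$ and $f\notin\km_AC$, then $\Pic W(U,f)=0$.
\end{lemma}

\begin{proof}
Let $L$ be a line bundle on $W=W(U,f)$. Since $W$ is quasi-affine, $L$ has a section which does not vanish at the point $\km_AC\in W$. Its zero scheme is $D=V(\kd)\cap W$ for some ideal $\kd\not\subset\km_AC$. By Weierstrass preparation, $\kd$ contains a monic polynomial $g$ with $C/gC=A[t]/(g)$. This polynomial is a nonzerodivisor on every fibre of $A\to C$, and the local equations of $D$ divide it. By \ref{sub:flat}, $D$ is an effective Cartier divisor, flat over $A$.

Thus $D\cap U_C$ is finite and flat over $U$, and it is a closed subscheme of $\IA^1_U$. Its rank is constant, because $\Gamma(U,\cO)=A$ is local. It is therefore defined in $\IA^1_U$ by the characteristic polynomial $P\in\Gamma(U,\cO)[t]=A[t]$ of multiplication by $t$. The remainder of $g$ modulo $P$ vanishes on $U$, so $P$ divides $g$ and $C/PC=A[t]/(P)$. Hence $P$ also defines $D\cap U_C$ in $U_C$. So $L$ is trivial on the big open set $U_C$, and therefore on $W$.
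\end{proof}

\begin{prop}\label{prop:RS}
If $A\to C$ is formally smooth and $f\notin\km_AC$, then $\Pic W(U,f)=0$.
\end{prop}

\begin{proof}
We may complete $A$ and $C$. By \ref{sub:flat} and a passage to the limit, we may then assume that $C$ is a localization of a smooth $A$-algebra. Put $A'=\widehat C$. Let $C'$ be the completion of $C\otimes_AA'$ at the kernel of the multiplication map to $C/\km_C$. It is a flat local extension of $C$, isomorphic to $A'[[t_1,\dots,t_d]]$. The map $C/\km_AC\to C'/\km_{A'}C'$ is faithfully flat, so $f\notin\km_{A'}C'$.

If $d=0$, then $f$ is a unit and there is nothing to prove. Otherwise, after a substitution $t_i\mapsto t_i+t_d^{e_i}$ for $i<d$, the element $f$ is nonzero modulo $(\km_{A'},t_1,\dots,t_{d-1})$. Apply Lemma~\ref{lem:weier} over $A'[[t_1,\dots,t_{d-1}]]$.
\end{proof}

For a product, smoothness of the fibre can be weakened to reducedness. This expresses a separation property of the local Picard functor. Compare Boutot's theorem that its unit section is a closed immersion (\cite{boutot}, recalled in \cite[\S2]{kollar}).

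\begin{prop}\label{prop:singRS}
Let $k$ be a field, $A$ a Noetherian local $k$-algebra, $U\subset\Spec A$ a big open set, $B$ a $k$-algebra and $f\in B$ a nonzerodivisor. Assume one of the following.
\begin{enumerate}
\item[(a)] $B$ is geometrically reduced, and $C$ is a Noetherian localization of $A\otimes_kB$ at a prime lying over $\km_A$.
\item[(b)] $k$ is algebraically closed, $A$ and $B$ are complete Noetherian local rings with residue field $k$, $B$ is reduced, and $C=A\cotimes_kB$.
\end{enumerate}
Then $\Pic W(U,f)=0$.
\end{prop}

\begin{proof}
\textit{First step.} We reduce to the following situation. The ring $A$ is complete, $(B,\kn)$ is a complete Noetherian local ring with residue field $k$, $C=\varprojlim A\otimes_kB/\kn^n$, and
\begin{itemize}
\item[$(*)$] for every nonzero $b\in B$ there are a finite extension $k'/k$ and a local $k$-homomorphism $\gamma\colon B\to k'[[t]]$ with $\gamma(bf)\neq0$.
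\end{itemize}

In case (b) only $(*)$ has to be checked. If $bf$ is a unit, take $B\to k\subset k[[t]]$. Otherwise a maximal ideal of the nonzero ring $B[1/bf]$ defines a one-dimensional quotient domain of $B$, whose normalization is $k[[t]]$.

In case (a), a passage to the limit allows us to assume that $B$ is of finite type. Let $\kq\subset B$ be the prime below $\km_C$, and let $k_1$ be its residue field, which is finitely generated over $k$. Replace $k$ by $k_1$, $B$ by $B\otimes_kk_1$, and $C$ by the localization of $C\otimes_kk_1$ at the kernel of the multiplication map to $C/\km_C$. Replace $A$ by the corresponding local ring of $A\otimes_kk_1$. Now $\kq$ is a rational point, so $\widehat C=\varprojlim\widehat A\otimes_kB/\kq^n$.

It remains to check $(*)$ for the completion $\widehat B$ at $\kq$. The completion of $B\otimes_k\bar k$ at this point is reduced and faithfully flat over $\widehat B$. The argument of case (b) therefore gives $\gamma\colon\widehat B\to\bar k[[t]]$ with $\gamma(bf)\not\equiv0 \bmod t^N$ for some $N$. By Artin approximation \cite{artin69}, $\gamma|_B$ is congruent modulo $t^N$ to a $k$-homomorphism from $B$ to the henselization of $\bar k[t]_{(t)}$. As $B$ is of finite type, this homomorphism takes values in $k'[[t]]$ for a finite extension $k'$. Its extension to $\widehat B$ has the required property.

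\step{Second step.}
For a finite-dimensional nilpotent commutative $k$-algebra $\ka$ (without unit), put
\[
F(\ka)=H^1(U,\,1+\cO_U\otimes_k\ka).
\]
The functor $F$ commutes with finite products. If $k'\oplus\ka$ is a finite local $k$-algebra with coefficient field $k'\supset k$ and maximal ideal $\ka$, then splitting the sheaf of units gives
\[
\Pic\bigl(U\otimes_k(k'\oplus\ka)\bigr)=\Pic(U\otimes_kk')\oplus F(\ka).
\]
We claim that $F(\ka)\to F(\ka')$ is injective for every subalgebra $\ka\subset\ka'$. Since $\ka+\ka'^{\,i+1}$ is an ideal of $\ka+\ka'^{\,i}$, it suffices to treat the case where $\ka$ is an ideal. The claim then follows from the cohomology sequence, because the map on global sections $1+A\otimes_k\ka'\to1+A\otimes_k(\ka'/\ka)$ is onto.

\step{Third step.}
Let $L$ be a line bundle on $W(U,f)$, and let $\gamma\colon B\to k'[[t]]$ be a local $k$-homomorphism with $k'/k$ finite and $\gamma(f)\ne0$. It induces $C\to(A\otimes_kk')[[t]]$. By Lemma~\ref{lem:weier}, applied to each local factor of $A\otimes_kk'$, the pullback of $L$ is trivial. In particular $L$ becomes trivial on $U\otimes_kk'[t]/(t^N)$ for every $N$. Taking $N=1$ and using \ref{sub:big}, we see that $L$ is trivial on $U\otimes_kB/\kn=U$.

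By $(*)$, the kernels of all these maps $B\to k'[t]/(t^N)$ have zero intersection. Fix $n$. Since $B$ is complete, Chevalley's lemma shows that $\kn^n$ contains a finite intersection $\kb$ of these kernels. The algebra $\kn/\kb$ then embeds in a finite product $\prod_j t\,k_j[t]/(t^{N_j})$. The class of $L$ in $F(\kn/\kb)$ has zero image in each $F(t\,k_j[t]/(t^{N_j}))$, so it vanishes by the second step.

Thus $L$ is trivial on $U\otimes_kB/\kn^n$ for all $n$. Lemma~\ref{lem:formal}, applied to $U_C$ and the ideal $\kn C$, shows that $L$ is trivial on $U_C$, and hence on $W(U,f)$.
\end{proof}

\section{Cartier divisors on a product}\label{sec:cross}

\begin{lemma}\label{lem:centres}
Let $A\to C$ be a flat homomorphism of normal Noetherian domains and $M$ a divisorial $C$-module. Let $\kr$ be a generic point of the nonfree locus of $M$, and put $\kp=\kr\cap A$. Assume that $A_\kp\to C_\kr$ is formally smooth. Then $\hgt\kp\geq2$, and $\kr$ is minimal over $\kp C$.

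If moreover $A\to C$ is local with reduced closed fibre, then $\kr$ is contained in a minimal prime of $\km_AC$.
\end{lemma}

\begin{proof}
If $\hgt\kp\leq1$, then $C_\kr$ is regular and $M_\kr$ is free, a contradiction. So the punctured spectrum $U$ of $A_\kp$ is big. Suppose there is an element $f\in\kr C_\kr\setminus\kp C_\kr$. Then $W(U,f)$ lies in the punctured spectrum of $C_\kr$, where $M$ is invertible, and $M_\kr$ is free by Proposition~\ref{prop:RS}. Hence $\kr C_\kr=\kp C_\kr$.

It follows that $\kr$ consists of zerodivisors on $C/\kp C$. In the local case they are zerodivisors on $C/\km_AC$ by \ref{sub:flat}, and prime avoidance gives the last assertion.
\end{proof}

\subsection{}\label{sub:setting}
Let $R\to A$ and $R\to B$ be flat local extensions, with $A$ and $B$ normal. Let $k$ be the residue field of $R$, and denote reduction modulo $\km_R$ by a bar. We consider a local ring $C$ of one of two kinds.
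\begin{itemize}
\item \emph{Algebraic case.} The fibres of $R\to A$ are geometrically normal, those of $R\to B$ are geometrically reduced, and $C$ is a Noetherian localization of $A\otimes_RB$ at a prime lying over $\km_A$ and $\km_B$.
\item \emph{Complete case.} The rings $R$, $A$, $B$ are complete with the same algebraically closed residue field $k$, the ring $\bar A$ is normal, $\bar B$ is reduced, and $C=A\cotimes_RB$.
\end{itemize}
In both cases $A\to C$ and $B\to C$ are flat local extensions with reduced closed fibres (see \cite[$0_{\mathrm{IV}}$, 19.7.1.2]{ega} for the complete case). Let $\Xi$ be the finite set of primes of $C$ which are minimal over $\km_AC$ or minimal over $\km_BC$.

\begin{theorem}\label{theo:cross}
In the setting of \ref{sub:setting}, the ring $C$ is normal and the map
\[
\Cl(C)\longrightarrow\prod_{\xi\in\Xi}\Cl(C_\xi)
\]
is injective.
\end{theorem}

\begin{proof}
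\textit{First step.} Let $J\subset\km_A$ be an ideal such that $U=\Spec\bar A\setminus V(J)$ is big, and let $f\in\km_B$ be a nonzerodivisor on $\bar B$. We claim that
\[
W=\Spec C\setminus V(JC+fC)
\]
is big and that $\Pic(W)=0$. The ideal $J$ contains an $\bar A$-regular sequence $a_1,a_2$. Since $\bar C$ is flat over $\bar B$ and $\bar C/f\bar C$ is flat over $\bar A$, the sequence $f,a_1,a_2$ is $\bar C$-regular. The trace of $W$ on $\Spec\bar C$ is $W(U,f)$, whose Picard group vanishes by Proposition~\ref{prop:singRS}. The claim follows from Lemma~\ref{lem:lift}.

\step{Second step: the algebraic case.}
The map $B\to C$ is flat with normal fibres, so $C$ is normal. Let $M$ be a divisorial $C$-module which is free at the points of $\Xi$, and suppose that its nonfree locus has a generic point $\kr$. Then $\kr$ is contained in no element of $\Xi$. By Lemma~\ref{lem:centres}, neither $A\to C$ nor $B\to C$ is formally smooth at $\kr$.

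Localize the four rings at $\kr$ and at the primes below it. If $\bar B$ were geometrically regular over $k$, then the Noetherian localization $C/\km_AC$ of $(A/\km_A)\otimes_k\bar B$ would be geometrically regular over $A/\km_A$. (A Noetherian local ring which is a filtered colimit of regular local rings is regular.) So $\bar B$ is not geometrically regular, and by symmetry neither is $\bar A$. The hypotheses on the fibres then force $\dim\bar B\geq1$ and $\dim\bar A\geq2$.

We can therefore apply the first step with $J=\km_A$ and a suitable $f$. The resulting open set $W$ lies in the punctured spectrum, where $M$ is invertible. So $M$ is trivial on the big open set $W$, and hence free. This contradicts the choice of $\kr$.

\step{Third step: the complete case.}
Write $B=R[[y]]/\kb$ with $y=(y_1,\dots,y_e)$. Consider all data consisting of $g_1,\dots,g_c\in\kb$ with $c\geq0$, an element $h\in R[[y]]$ with $h\kb\subset(g_1,\dots,g_c)$, and a $c\times c$ minor $\Delta$ of $(\partial g_i/\partial y_j)$. Let $J_B\subset B$ be the ideal generated by the products $h\Delta$. It has two properties.

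First, $A\to C=A[[y]]/\kb A[[y]]$ is formally smooth at every prime not containing $J_B$. Indeed, the fibres of $A\to A[[y]]$ are geometrically regular and carry the derivations $\partial/\partial y_j$. At a point of $V(\kb)$ where $h\Delta$ is invertible, the $g_i$ generate $\kb$ and form part of a regular system of parameters of the fibre. This remains so after any finite extension of the ground field of that fibre.

Second, $J_B$ is contained in no prime at which $\bar B$ is regular. Since $k$ is algebraically closed, the Jacobian criterion for $k[[y]]$ \cite[\S30]{mats} provides, at such a prime, elements $g_1,\dots,g_c\in\kb$ which generate the ideal of $\bar B$ and have a Jacobian matrix of rank $c$. By flatness of $B$, the ideal of $\bar B$ is $\kb/\km_R\kb$. So the $g_i$ generate $\kb$ at that prime, by Nakayama's lemma.

Define $J_A\subset A$ in the same way. If $J_A$ or $J_B$ is the unit ideal, put $W=\Spec C$. Otherwise the second property allows us to apply the first step with $J=J_A$ and some $f\in J_B$. In either case we obtain a big open set $W$ with $\Pic(W)=0$, at each point of which $C$ is formally smooth over $A$ or over $B$. By Serre's criterion $W$ is normal, and hence so is $C$.

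Let $M$ be divisorial and free at the points of $\Xi$. By Lemma~\ref{lem:centres}, no generic point of its nonfree locus lies in $W$. So $M$ is invertible on $W$, hence trivial on $W$, hence free.
\end{proof}

\begin{cor}\label{cor:field}
Let $X$ and $Y$ be normal, integral, locally Noetherian schemes over an arbitrary field $k$, with function fields $K$ and $L$. Assume that $X$ is geometrically normal, $Y$ is geometrically reduced and $X\times_kY$ is locally Noetherian. Then a Weil divisor on $X\times_kY$ is Cartier if and only if it is Cartier on $X_L$ and on $Y_K$. Moreover, $X\times_kY$ is locally factorial (resp.\ locally $\IQ$-factorial) if and only if $X_L$ and $Y_K$ are.
\end{cor}

\begin{proof}
Apply Theorem~\ref{theo:cross} with $R=k$. By flatness, every point of $\Xi$ lies over the generic point of $Y$ or over that of $X$.
\end{proof}

\section{Factoriality of a product}\label{sec:fact}

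\subsection{}\label{sub:spec}
Let $A$ be a normal Noetherian local ring. Let $T$ be an integral smooth $A$-scheme of finite type whose closed fibre $T_0$ is irreducible. If $\sigma\in T(A)$ is a section, then $T$ is regular at $\sigma(\kp)$ whenever $\hgt\kp\leq1$. Hence $\cM\mapsto(\sigma^*\cM)^{\vee\vee}$ defines a homomorphism
\[
\sigma^!\colon\Cl(T)\to\Cl(A),
\]
which is a left inverse of pullback. We call a set of sections \emph{dense} if their closed points are dense in $T_0$.

The use of generic flatness in the next lemma is adapted from the proof of \cite[4.2]{bgs}.

\begin{lemma}\label{lem:sections}
Let $\cM$ be a divisorial sheaf on $T$. If $\sigma^!\cM=0$ for a dense set of sections, then $\cM$ is invertible at every point of $T_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:centres}, it suffices to treat the generic point of $T_0$. So we may assume that $T$ is affine. Dualizing a presentation of $\cM^\vee$ gives an exact sequence
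\[
0\to\cM\to\cO_T^a\to\cO_T^b\to\cN\to0 .
\]
The module $\bigoplus_n\km_A^n\cN/\km_A^{n+1}\cN$ is finite over a finitely generated $\cO_{T_0}$-algebra. By generic freeness, all its graded pieces are locally free over a single dense open set $V\subset T_0$.

Choose $\sigma$ with $\sigma^!\cM=0$ whose closed point $v$ lies in $V$. The kernel of $\cO_{T,v}\to A$ is generated by a regular sequence which is also regular on $\cO_{T_0,v}$. This sequence is weakly regular on the graded pieces at $v$, hence on every $\cN_v/\km_A^n\cN_v$, and hence on $\cN_v$ by Krull's intersection theorem. Thus $\operatorname{Tor}^{\cO_{T,v}}_i(\cN_v,A)=0$ for $i>0$, and
\[
0\to\sigma^*\cM\to A^a\to A^b
\]
is exact. So $\sigma^*\cM$ is reflexive, and therefore isomorphic to $A$. By Nakayama's lemma $\cM_v$ is cyclic, hence free. It follows that $\cM$ is free at the generic point of $T_0$.
\end{proof}

\begin{prop}\label{prop:base}
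Let $R\to A$ be a local homomorphism of Noetherian local rings, with $R$ strictly henselian and $A$ normal. Let $P$ be a filtered colimit of smooth $R$-algebras, and let $C$ be a Noetherian localization of $A\otimes_RP$ at a prime over $\km_A$. Then $C$ is normal, and:
\begin{enumerate}
\item every integer which kills $\Cl(A)$ kills $\Cl(C)$;
\item if $\Cl(A)$ is finite, then $\Cl(A)\to\Cl(C)$ is bijective.
\end{enumerate}
\end{prop}

For $R=A$, compare \cite[III.2.14]{boutot} and \cite{lipman}. Here $A$ need not be henselian.

\begin{proof}
The map $A\to C$ is regular, so $C$ is normal. By Lemma~\ref{lem:centres}, every class in $\Cl(C)$ lies in $\Pic(U_C)$ for some big open set $U\subset\Spec A$. It therefore comes from $\Pic(U_{C_i})\subset\Cl(C_i)$, where $C_i$ is the local ring defined like $C$ from one of the smooth algebras. A divisorial $A$-module which becomes invertible on $U_{C_i}$ is invertible on $U$, by faithful flatness. So for both assertions we may assume that $C$ is the local ring of $T=Y\otimes_RA$ at a point of $T_0$, where $Y$ is smooth of finite type over $R$.

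Let $k$ be the residue field of $R$. Since $R$ is strictly henselian, $Y(k)$ is dense in $Y_k$ and $Y(R)\to Y(k)$ is onto. Choose $\sigma_0\in Y(R)$ meeting the component of $Y_k$ over which our point lies. Replace $Y$ by the union of the connected components of its fibres that meet $\sigma_0$, which is open \cite[IV, 15.6.5]{ega}. The fibres of $Y$ are now geometrically irreducible. We are thus in the situation of \ref{sub:spec}, and $Y(R)$ gives a dense set of sections of $T$.

Every class in $\Cl(C)$ extends to a class $c\in\Cl(T)$. If $m$ kills $\Cl(A)$, Lemma~\ref{lem:sections} applies to $mc$, which proves (1). If $\Cl(A)$ is finite, then $\sigma^!c$ takes some value $a$ on a dense set of sections. Lemma~\ref{lem:sections} applies to $c-a$, which proves (2).
\end{proof}

\begin{theorem}\label{theo:fact}
In the setting of \ref{sub:setting}, assume that $R$ is strictly henselian and excellent, as it always is in the complete case. Then an integer kills $\Cl(C)$ if and only if it kills $\Cl(A)$ and $\Cl(B)$. In particular, $C$ is factorial if and only if $A$ and $B$ are.
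\end{theorem}

\begin{proof}
The groups $\Cl(A)$ and $\Cl(B)$ embed in $\Cl(C)$ by \ref{sub:big}. For the converse, by Theorem~\ref{theo:cross}, it suffices to show that each $C_\xi$ with $\xi\in\Xi$ is obtained from $A$ or from $B$ by the construction of Proposition~\ref{prop:base}. Suppose that $\xi$ is minimal over $\km_AC$; the other case is identical.

Since $C/\km_AC$ is flat over $\bar B$, the prime $\xi$ lies over a minimal prime $\kq$ of $\km_RB$. The ring $B_\kq/\km_RB_\kq$ is a separable field extension of $k$, so $R\to B_\kq$ is formally smooth. By \ref{sub:flat}, $B_\kq$ is a filtered colimit of smooth $R$-algebras. In the algebraic case $C_\xi$ is a localization of $A\otimes_RB_\kq$, as required.

In the complete case, the closed fibre of $A\to C_\xi$ is this same field extension of $k$. So $C_\xi$ is a filtered colimit of smooth algebras over the strictly henselian ring $A$. We may then take $R=A$ and $P=C_\xi$ in Proposition~\ref{prop:base}.
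\end{proof}

This contains Theorem B. Excellence of $R$ is not needed when $A$ and $B$ are essentially of finite type over $R$, since $B_\kq$ is then a localization of a smooth algebra.

\begin{proof}[Proof of Theorem A]
Let $z\in X\times_SY$ lie over $s\in S$. The strict henselization $R$ of $\cO_{S,s}$ is excellent. Choose a point of $(X\times_SY)_R$ over $z$. Let $C$ be its local ring, and let $A$ and $B$ be the local rings of $X_R$ and $Y_R$ at its images. These three rings are ind-\'etale and local over Noetherian local rings, hence Noetherian.

The ring $A$ is a filtered colimit, with flat local transition maps, of local rings of schemes $X_{S'}$ with $S'$ \'etale over $S$. Every divisorial $A$-module comes from one of these rings, so $A$ is factorial. The same holds for $B$. By Theorem~\ref{theo:fact}, $C$ is factorial. So is $\cO_{X\times_SY,z}$, since $C$ is a flat local extension of it.
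\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{theo:fact}, assume that $\bar B$ is geometrically normal and that $\Cl(A)$ and $\Cl(B)$ are finite. Then there is an exact sequence
\[
0\to\Cl(R)\to\Cl(A)\oplus\Cl(B)\to\Cl(C)\to0 ,
\]
where the last map is the difference of the pullbacks.
\end{cor}

\begin{proof}
The ring $R$ is normal and $\Cl(R)$ embeds in $\Cl(A)$. The ideals $\xi_A=\km_AC$, $\xi_B=\km_BC$, $\xi_R=\km_RC$ and $\kq=\km_RB$ are prime, because the quotients are normal and local. Proposition~\ref{prop:base}(2) gives
\[
\Cl(A)=\Cl(C_{\xi_A}),\qquad\Cl(B)=\Cl(C_{\xi_B}),\qquad\Cl(R)=\Cl(B_\kq).
\]
Let $c\in\Cl(C)$. After subtracting a class from $A$, we may assume that $c$ vanishes at $\xi_A$. Let $b\in\Cl(B)$ agree with $c$ at $\xi_B$. Then $b$ vanishes at $\xi_R\subset\xi_A\cap\xi_B$, hence at $\kq$ by \ref{sub:big}, hence at $\xi_A$. So $c=b$ by Theorem~\ref{theo:cross}.

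Suppose finally that $a\in\Cl(A)$ and $b\in\Cl(B)$ have the same image. Let $r\in\Cl(R)$ agree with $b$ at $\kq$. Then $a$ and $r$ agree at $\xi_A$, so $a=r$ in $\Cl(A)$. It follows that $b=r$ in $\Cl(C)$, and hence in $\Cl(B)$.
\end{proof}

Over an algebraically closed field, the product need not be assumed Noetherian.

\begin{cor}\label{cor:gcd}
Let $A$ and $B$ be locally factorial Noetherian domains over an algebraically closed field $k$. Then the intersection of two nonzero principal ideals of $T=A\otimes_kB$ is invertible. In particular, every local ring of $T$ is a GCD domain.
\end{cor}

\begin{proof}
Let $K$ and $L$ be the fraction fields of $A$ and $B$. Put $T_1=A\otimes_kL$ and $T_2=K\otimes_kB$, so that $T=T_1\cap T_2$. For nonzero $f,g\in T$, put $\kd=fT\cap gT$ and $\kd_i=fT_i\cap gT_i$. Then $\kd=\kd_1\cap\kd_2$.

The elements $f$ and $g$ lie in $A\otimes_kL_0$ for some finitely generated subextension $L_0$ of $L/k$. This ring is locally factorial by Theorem A, and $T_1$ is flat over it. So $\kd_1$ is invertible, and likewise $\kd_2$. The two ideals agree over $K\otimes_kL$. They therefore spread out to an invertible ideal sheaf $\cL$ on $W=D(a)\cup D(b)\subset\Spec T$, for some nonzero $a\in A$ and $b\in B$.

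The line bundle $\cL$ comes from the corresponding open subset of $\Spec(A_0\otimes_kB_0)$, for some normal finitely generated subalgebras $A_0\ni a$ and $B_0\ni b$. That open subset contains both generic fibres. By Corollary~\ref{cor:field}, the line bundle extends to $\Spec(A_0\otimes_kB_0)$, so $\cL$ extends to $\Spec T$. Since $\Gamma(W,\cO)=T$, the ideal $\ke=\Gamma(W,\cL)$ is invertible. Being flat, it satisfies $\ke=\ke T_1\cap\ke T_2=\kd_1\cap\kd_2=\kd$.
\end{proof}

\begin{rem}\label{rem:sharp}
The conditions on the fibres are needed even when $A$ and $B$ are regular. Let $R=k[[t]]$ with $\operatorname{char}k\ne2$. The algebras $k[[x,y]]$ and $k[[u,v]]$, with $t=xy$ and $t=uv$, have reduced closed fibres, and their product is the node $xy=uv$. The algebra $k[[x,y,z]]$ with $t=xy+z^2$ has a normal closed fibre, and its product with $k[[w]]$, where $t=w^2$, is the node $xy=w^2-z^2$. A three-dimensional node is not $\IQ$-factorial.

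The condition on \'etale base change in Theorem A is forced if the conclusion is to hold for every \'etale $Y$. It is not automatic, even over a field \cite[5.5]{bgs}.
\end{rem}

\begin{rem}\label{rem:cox}
The factors must be Noetherian. Let $E$ be an elliptic curve over an algebraically closed field $k$, and let
\[
A=\bigoplus_{D\in\Div E}H^0(E,\cO(D)).
\]
This ring is factorial, by the usual argument for Cox rings. The canonical sections of the bundles $\cO(x)$, for $x\in E(k)$, are prime elements. A nonzero element is divisible by only finitely many monomials in them, and inverting them gives the factorial ring $k(E)[\Div E]$. So Nagata's criterion applies.

Let $L=k(E)$, and let $\delta\in E(L)$ be the generic point. Then $\bigoplus_DH^0(E_L,\cO(D-\delta))$ is a prime of height one in $A\otimes_kL$. Grade this ring by $\deg D$. The lowest component of the prime has degree $2$. It is free over the component of degree $0$ of the ring, with a basis indexed by the infinite set $\Pic^2(E)$. So the prime is not principal at the prime ideal generated by the elements of positive degree. Hence $\Spec A\times_kE$ is not locally factorial.
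\end{rem}

\section{Extension to $\IQ$-factoriality}\label{sec:Q}

If $\Cl(A)$ is only known to be torsion, the order of $\sigma^!\cM$ may depend on $\sigma$. To apply Lemma~\ref{lem:sections} we must bound it on a dense set of sections. We shall take sections that are close to a fixed one for a suitable absolute value. We need two standard lemmas; the method of the first goes back to Artin \cite{artin62}.

\begin{lemma}\label{lem:thick}
Let $X'$ be a projective scheme over a Noetherian local ring with residue field $\kappa$. Let $E\subset X'$ be an effective Cartier divisor whose support is the closed fibre and such that $\cO(-E)$ is ample. Then the kernel of $\Pic(X')\to\Pic(E_\red)$ is killed by a power of $p$ if $\operatorname{char}\kappa=p>0$, and is torsion free if $\operatorname{char}\kappa=0$.
\end{lemma}

\begin{proof}
Choose $j\geq1$ with $H^1(E,\cO_E(-iE))=0$ for all $i\geq j$. A trivialization of a line bundle on $jE$ lifts successively to all the $iE$. By the theorem on formal functions it lifts to a global section, which vanishes nowhere by properness. So $\Pic(X')\to\Pic(jE)$ is injective.

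Let $\cI$ be the nilradical of $\cO_{jE}$. The kernel of $\Pic(jE)\to\Pic(E_\red)$ is a quotient of $H^1(jE,1+\cI)$. In characteristic $p$, the sheaf $1+\cI$ is killed by a power of $p$. In characteristic $0$, the $\kappa$-algebra $\Gamma(E_\red,\cO)$ is finite \'etale, so its elements lift to $\Gamma(jE,\cO)$. The kernel is then $H^1(jE,1+\cI)$ itself, which the logarithm identifies with the $\IQ$-vector space $H^1(jE,\cI)$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\Omega$ be an algebraically closed field, complete for a nontrivial non-archimedean absolute value. Let $H$ be a smooth connected commutative algebraic group over $\Omega$. Then the torsion points in some neighbourhood of $0$ in $H(\Omega)$ have bounded order.
\end{lemma}

\begin{proof}
Let $\ell$ be the characteristic exponent of the residue field. Choose $a$ such that $H_1=\ell^aH$ has minimal dimension. Then $\ell$ kills only finitely many points of $H_1(\Omega)$. The analytic group $H_1(\Omega)$ has arbitrarily small open subgroups on which multiplication by every positive integer prime to $\ell$ is injective \cite[Part II, IV, \S\S8--9]{serre}. A small enough one is therefore torsion free. Take its inverse image under $\ell^a\colon H\to H_1$.
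\end{proof}

\begin{prop}\label{prop:Qbase}
In the situation of Proposition~\ref{prop:base}, assume that the residue field $k$ of $R$ is not algebraic over a finite field. If $\Cl(A)$ is torsion, so is $\Cl(C)$.
\end{prop}

\begin{proof}
\textit{First step: reductions.} Argue as in the proof of Proposition~\ref{prop:base}. We are reduced to a smooth $R$-scheme $Y$ of finite type, with geometrically irreducible fibres and a section $\sigma_0$, and a divisorial sheaf $\cM$ on $T=Y\otimes_RA$. We show that some $\cM^{[m]}$ with $m\geq1$ is invertible.

The fibres are irreducible, so by Lemma~\ref{lem:centres} the nonfree locus of $\cM^{[m]}$ is the inverse image of a closed set $Z_m\subset\Spec A$ of codimension at least $2$. Since $Z_{mn}\subset Z_m$, we may replace $\cM$ by a power and assume that all the $Z_m$ are equal. Suppose that they are nonempty, and replace $A$ by its localization at one of their generic points. The group $\Cl(A)$ is still torsion, although $R\to A$ need no longer be local.

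Let $\kappa$ be the residue field of $A$ and $U$ its punctured spectrum. Now $\cL=\cM|_{T_U}$ is invertible, and no $\cM^{[m]}$ is invertible at any point of $T_0=Y_\kappa$. We shall contradict Lemma~\ref{lem:sections} by finding a set $\Sigma\subset Y(R)$, dense in $Y_\kappa$, on which the order of $\sigma^*\cL\in\Pic(U)$ is bounded.

Let $R'$ be the image of $R$ in $\kappa$. If $R'$ is a field, it equals $k$, and by hypothesis it has a nontrivial non-archimedean absolute value. If it is not a field, take the absolute value defined by a discrete valuation ring of its fraction field dominating it. In both cases extend the absolute value to $\kappa$, and let $\Omega$ be the completion of an algebraic closure of $\kappa$.

\step{Second step: a map to a Picard scheme.}
By Raynaud--Gruson \cite[I, 5.2.2]{rg}, there is a blow-up $X'\to\Spec A$ of an $\km_A$-primary ideal such that the strict transform of $\cM$ on $T'=Y\times_RX'$ is flat over $X'$. Since $T'\to X'$ is smooth, this strict transform is a perfect complex. Its determinant \cite{km} is a line bundle $\cL'$ on $T'$ extending $\cL$. Let $E\subset X'$ be the exceptional divisor. For $\sigma\in Y(R)$, put
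\[
N_\sigma=\sigma^*\cL'\otimes(\sigma_0^*\cL')^{-1}\in\Pic(X').
\]
As $\sigma_0^*\cL$ is torsion, it suffices to bound the order of $N_\sigma|_U$.

The proper scheme $X'_\Omega$, obtained by the base change $A\to\kappa\to\Omega$, has a Picard scheme which is locally of finite type \cite[8.2, Theorem 3]{blr}. The bundle $\cL'$, normalized along $\sigma_0$, defines a morphism $\varphi$ from $Y_\Omega$ to this Picard scheme, with $\varphi(\sigma_0)=0$ and $\varphi(\sigma)=[N_\sigma]$. Its image generates a smooth connected algebraic subgroup $H(X')$.

Let $X''\to X'$ be finite and birational, with $X''$ integral. It is an isomorphism over $U$, since $U$ is normal. The pullback of $E$ still satisfies the hypotheses of Lemma~\ref{lem:thick}, and $H(X')\to H(X'')$ is surjective. Replace $X'$ by such an $X''$ with $\dim H(X'')$ minimal. Then all the maps $H(X')\to H(X'')$ have finite kernel.

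\step{Third step: $\varphi(\sigma)$ is torsion for every $\sigma\in Y(R)$.}
Some positive power $N_\sigma^m$ is trivial on $U$. So it has the form $\cO(F)$ for a Cartier divisor $F$ supported on the closed fibre. It is numerically trivial on that fibre, because $Y_\Omega$ is connected. Hence, for every $a\in\IZ$, the bundle $\cO(aF-E)$ is ample on the closed fibre, and thus on $X'$ \cite[III, 4.7.1]{ega}. Some $\cO(n(aF-E))$ with $n>0$ is therefore generated by its global sections. These sections are rational functions regular on $U$, so they lie in $A$. It follows that $n(E-aF)$ is effective.

Let $e$ and $h$ be equations of $E$ and $F$ on an affine open set $\Spec Q\subset X'$. We have shown that $eh^{-a}$ lies in the integral closure $\widetilde Q$ of $Q$ for all $a\in\IZ$. By the Mori--Nagata theorem $\widetilde Q$ is a Krull domain, so $h$ is a unit of $\widetilde Q$. The finite algebras $Q[h,h^{-1}]$ glue to a finite birational $X''_\sigma\to X'$ on which $N^m_\sigma$ is trivial. Thus $m\varphi(\sigma)$ lies in the finite kernel of $H(X')\to H(X''_\sigma)$.

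\step{Fourth step: bounding the order.}
By Lemma~\ref{lem:small} and the third step, there are a neighbourhood $\mathcal V$ of $\sigma_0$ in $Y(\Omega)$, for the topology of the absolute value, and an integer $n\geq1$ with the following property. If $\Sigma$ is the set of $\sigma\in Y(R)$ whose image lies in $\mathcal V$, then $n\varphi(\sigma)=0$ for all $\sigma\in\Sigma$.

We check that $\Sigma$ is dense. Choose an \'etale map $\pi$ from an affine neighbourhood of $\sigma_0$ to $\IA^d_R$, with $\pi(\sigma_0)=0$.
\begin{itemize}
\item Suppose that $R'=k$. The map $\pi$ is a local homeomorphism on $\Omega$-points, so every sufficiently small $u\in k^d$ has a preimage in $\mathcal V$. This preimage is $k$-rational because $k$ is separably closed, and it lifts to $Y(R)$.
\item Suppose that $R'$ is not a field. By Hensel's lemma, every $u\in R^d$ with coordinates in $\km_R^j$ lifts to a section congruent to $\sigma_0$ modulo $\km_R^j$. For $j$ large, all these sections belong to $\Sigma$.
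\end{itemize}
In both cases the image of $\Sigma$ in $\IA^d(\Omega)$ contains $\Lambda^d$ for an infinite set $\Lambda\subset\Omega$. So $\Sigma$ is Zariski dense in the irreducible scheme $Y_\Omega$, and hence in $Y_\kappa$.

Let $\sigma\in\Sigma$. Then $N_\sigma^n$ is trivial on $X'_\Omega$. It is therefore trivial on $X'_\kappa$, since a field extension induces an injection on the Picard group of a proper scheme. If $\operatorname{char}\kappa=p>0$, Lemma~\ref{lem:thick} shows that $N_\sigma^{np^b}$ is trivial for some $b$ independent of $\sigma$. If $\operatorname{char}\kappa=0$, the pullback of $N_\sigma^n$ to $X''_\sigma$ is torsion, and trivial on the closed fibre. It is then trivial by Lemma~\ref{lem:thick}, and so is $N_\sigma^n|_U$. In both cases the order of $N_\sigma|_U$ is bounded on $\Sigma$, which gives the required contradiction.
\end{proof}

\begin{theorem}\label{theo:Q}
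In the setting of \ref{sub:setting}, assume that $R$ is strictly henselian and excellent, and that $k$ is not algebraic over a finite field. Then $C$ is $\IQ$-factorial if and only if $A$ and $B$ are.
\end{theorem}

\begin{proof}
Necessity follows from \ref{sub:big}. Conversely, we saw in the proof of Theorem~\ref{theo:fact} that each $C_\xi$ with $\xi\in\Xi$ is obtained from $A$ or $B$ as in Proposition~\ref{prop:base}, over a base with residue field $k$. So $\Cl(C_\xi)$ is torsion by Proposition~\ref{prop:Qbase}. Since $\Xi$ is finite, $\Cl(C)$ is torsion by Theorem~\ref{theo:cross}.
\end{proof}

The complete case is the second assertion of Theorem C. The first assertion follows from the algebraic case by strict henselization, exactly as in the proof of Theorem A.

\begin{rem}\label{rem:Fp}
Both cases fail for $R=k=\overline{\IF}_p$. By \cite[6.6]{bgs}, the local ring $A$ at the vertex of the cone over a smooth plane cubic $E$ is $\IQ$-factorial, while the local ring of the square of the cone at the pair of vertices is not. By \ref{sub:big}, $\widehat A\cotimes_k\widehat A$ is not $\IQ$-factorial either. On the other hand, the blow-up of the closed point of $\Spec\widehat A$ is regular with exceptional curve $E$, and $\Pic^0(E)$ is torsion. So Lemma~\ref{lem:thick} shows that $\widehat A$ is $\IQ$-factorial.

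Over $\overline{\IF}_p$, Theorem~\ref{theo:fact} still applies to class groups of bounded exponent, and Corollary~\ref{cor:field} still characterizes the products which are locally $\IQ$-factorial.
\end{rem}

\begin{thebibliography}{99}

\bibitem{andre} M.~Andr\'e, \emph{Localisation de la lissit\'e formelle}, Manuscripta Math. \textbf{13} (1974), 297--307.

\bibitem{artin62} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem{artin69} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem{bgs} S.~Boissi\`ere, O.~Gabber and O.~Serman, \emph{Sur le produit de vari\'et\'es localement factorielles ou $\IQ$-factorielles}, arXiv:1104.1861.

\bibitem{blr} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

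\bibitem{boutot} J.-F.~Boutot, \emph{Sch\'ema de Picard local}, Lecture Notes in Math. 632, Springer, 1978.

\bibitem{sga2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{ega} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES \textbf{11}, \textbf{17}, \textbf{20}, \textbf{24}, \textbf{28}, \textbf{32} (1961--1967).

\bibitem{km} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem{kollar} J.~Koll\'ar, \emph{Maps between local Picard groups}, arXiv:1407.5108.

\bibitem{lipman} J.~Lipman, \emph{Picard schemes of formal schemes; application to rings with discrete divisor class group}, in Lecture Notes in Math. 412, Springer, 1974, 94--132.

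\bibitem{mats} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{ot} B.~Osserman and M.~Trager, \emph{Multigraded Cayley--Chow forms}, arXiv:1708.03335.

\bibitem{paran} E.~Paran, \emph{Unique factorization of power series rings over $\IQ$-UFDs of dimension at most~3}, arXiv:2610.24551.

\bibitem{popescu} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{rg} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{serre} J.-P.~Serre, \emph{Lie algebras and Lie groups}, Lecture Notes in Math. 1500, Springer, 1992.

\bibitem{storch} U.~Storch, \emph{\"Uber die Divisorenklassengruppen normaler komplex-analytischer Algebren}, Math. Ann. \textbf{183} (1969), 93--104.

\end{thebibliography}

\end{document}
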